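# Integrability of Navier–Stokes flows in the half-space: an exact law, the sharp weight, and generic loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite-energy Navier–Stokes flow in $\mathbb R^n_+$ with integrable initial velocity, we prove that $(\log R)^{-1}\int_{|x|<R}|u(t)|\to c_n|A(t)|$ for an explicit vector $A(t)$. We also characterize exactly when $u(t)\in L^1$. No moment, smallness or regularity assumption is needed. For strong solutions, a logarithmic moment suffices for the equivalence $u(t)\in L^1\iff A(t)=0$, and no weight of smaller order does. With this moment, a flow is integrable either at all times or at only a discrete set of times. For $n\ge3$ and generic data of arbitrary size, it is integrable at no positive time.

## 1. Setting and results

### 1.1 Notation

Let $n\ge2$, $\Omega=\mathbb R^n_+$, $x=(x',x_n)$, $\bar y=(y',0)$ and $y^*=(y',-y_n)$. We consider
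$$\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\quad \operatorname{div}u=0,\quad u|_{\partial\Omega}=0,\quad u(0)=a .$$
The space $L^p_\sigma$ consists of the fields $f\in L^p(\Omega)$ with $\int_\Omega f\cdot\nabla\chi=0$ for all $\chi\in C_c^\infty(\mathbb R^n)$. For $1<p<\infty$ it is the closure of $C^\infty_{c,\sigma}(\Omega)$. We write $\mathbb P$ for the Helmholtz projection and $S(t)$ for the Stokes semigroup.

A *finite-energy solution* is a weakly continuous map $u:[0,T)\to L^2_\sigma$ such that
$$(u(t),\varphi)=(a,S(t)\varphi)+\int_0^t\big(u\otimes u(s),\nabla S(t-s)\varphi\big)\,ds \tag{1.1}$$
for all $t$ and all $\varphi\in C^\infty_{c,\sigma}$. Every Leray–Hopf weak solution satisfies this standard identity, obtained by testing with $S(t-s)\varphi$.

Let $X_T$ be the space of $v\in C([0,T];L^2_\sigma\cap L^n_\sigma)$ for which $t^{1/4}v\in C([0,T];L^{2n})$ vanishes at $t=0$. Its norm is $\sup_t(\|v\|_2+\|v\|_n+t^{1/4}\|v\|_{2n})$. We use two classical facts.

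* **(F1)** $S(t)$ is a bounded analytic $C_0$-semigroup on $L^p_\sigma$ for $1<p<\infty$ [U, BM]. It is given by Solonnikov's formula (2.3) below [S].
* **(F2)** For $a\in L^2_\sigma\cap L^n_\sigma$ there is a unique maximal solution, called the *strong solution*, which belongs to $X_T$ for all $T<T^*(a)$. If $\|u(t_0)\|_n$ is below a dimensional constant, then $T^*=\infty$ and $\|u(t)\|_{2n}\le C(t-t_0)^{-1/4}\|u(t_0)\|_n$ for $t>t_0$ [W, U, K1, FM].

Let $E$ be the fundamental solution of $-\Delta$, and let $\sigma_n=|S^{n-1}|$. For $b\in\mathbb R^{n-1}$, identified with $(b,0)$, put
$$D(x)b=4\nabla(b\cdot\nabla')E(x)=\frac{4\,(n(b\cdot\hat x)\hat x-b)}{\sigma_n|x|^n},\qquad L(\cdot,x_n,t)=e^{t\Delta'}D(\cdot,x_n),$$
where $\hat x=x/|x|$. Then
$$|D(x)b|=4\sigma_n^{-1}|x|^{-n}\big(|b|^2+n(n-2)(b\cdot\hat x)^2\big)^{1/2}. \tag{1.2}$$
Set
$$g_t(z)=(4\pi t)^{-1/2}e^{-z^2/4t},\qquad \Phi_t(z)=\int_z^\infty g_t,\qquad \ell(x)=1+\log(1+|x|).$$
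For $a\in L^1\cap L^2_\sigma$, define $\beta_t\in L^1(\mathbb R^{n-1})^{n-1}$ by
$$\beta_t(y')=-\int_0^\infty\Phi_t(y_n)a'(y)\,dy_n+\int_0^t\!\!\int_0^\infty g_{t-s}(y_n)(u_nu')(y,s)\,dy_n\,ds .$$
Finally, put
$$A(t)=\int\beta_t\,dy'=A_0(t)+Q(t),$$
where $A_0$ comes from the linear term and $Q$ from the quadratic term.

A cutoff argument shows that, for $a\in L^1_\sigma$,
$$\int_\Omega a\cdot\nabla\chi=0\quad\text{for all }\chi\in C^1(\overline\Omega)\text{ with bounded gradient}. \tag{1.3}$$
In particular $\int a=0$. If $|y'|a_n\in L^1$, take $\chi=\zeta(y'/R)y_j\Phi_t(y_n)$ with a cutoff $\zeta$ and let $R\to\infty$. This gives
$$A_0(t)=-\int_\Omega g_t(y_n)\,y'a_n\,dy. \tag{1.4}$$
Thus $A$ extends the coefficient $\mathscr A[a,u]$ of Li, Wang and Xie [LWX] to data without moments. The matrix $L$ is their $\mathscr L$ without its zero column.

### 1.2 Previous results

Desch, Hieber and Prüss [DHP] showed that the Stokes flow does not preserve $L^1$. Han (2018, 2022; see [LWX]) isolated the non-integrable part of the nonlinear term and related it to the net force on the boundary. Kozono [K2] had found such a relation in exterior domains.

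The strongest results I know are those of [LWX]. I could not search for later work. Their Theorem 1.2 treats strong solutions with $a\in L^1\cap L^n_\sigma$ and $x_na,\ |x'|^2a_n\in L^1$. It proves
$$\|u(t)-L(\cdot,t)A(t)\|_1\le Ct^{-1/2}(1+t^{-1/2}),$$
and hence $u(t)\in L^1\iff A(t)=0$, in two situations:

* for all $t$, if $|x|a\in L^1\cap L^2$, $(1+|x|)\nabla a\in L^2$, and $\|a\|_n$ is small when $n\ge3$;
* for short times, if $|a|\le C(1+|x|)^{-\theta}$ with $\theta>n$.

They deduce non-integrability for large times under a further smallness condition, and for small times under a sign condition near the boundary. In the second situation they also prove $|u|\ge C(t)|x|^{-n}$ far out in a narrow vertical cone, provided $A(t)\neq0$.

### 1.3 New results

**Theorem A (all finite-energy solutions).** Let $a\in L^1\cap L^2_\sigma$, let $u$ be any finite-energy solution on $[0,T)$, and let $0<t<T$.

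1. With $c_n=2\sigma_n^{-1}\int_{S^{n-1}}(1+n(n-2)\theta_1^2)^{1/2}d\theta$,
$$\lim_{R\to\infty}\frac1{\log R}\int_{\Omega\cap B_R}|u(x,t)|\,dx=c_n|A(t)| .$$
In particular, $A(t)\ne0$ implies $u(t)\notin L^1$.
2. With $P_z$ the Poisson kernel on $\mathbb R^{n-1}$,
$$u(t)\in L^1(\Omega)\iff\int_1^\infty\|\operatorname{div}'(P_z*\beta_t)\|_{L^1(\mathbb R^{n-1})}\,dz<\infty .$$

In Theorems B–D, $a\in L^1\cap L^n_\sigma$ and $u$ is the strong solution. Put $\mathscr R(t)=u(t)-L(\cdot,t)A(t)$.

**Theorem B (the sharp weight).**

1. If $\ell a\in L^1$, then $\sup_{0<t\le T}\|\mathscr R(t)\|_1<\infty$ for every $T<T^*$. Hence $u(t)\in L^1\iff A(t)=0$ throughout $(0,T^*)$.
2. There is $\varepsilon_n>0$ with the following property. Suppose $|x|^\gamma a\in L^1$ with $0<\gamma\le1$, and $\|u(t_0)\|_n\le\varepsilon_n$ for some $t_0\in[0,T^*)$. Then
$$\|\mathscr R(t)\|_1\le C(1+t)^{-\gamma/2}\qquad(t>0).$$
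If $\gamma=1$, then also $\sqrt{4\pi t}\,A(t)\to A_\infty:=\int y_na'+\int_0^\infty\!\int u_nu'$ as $t\to\infty$. So $A_\infty\neq0$ implies $u(t)\notin L^1$ for all large $t$.
3. Let $\omega\ge1$ be nondecreasing with $\omega(r)=o(\log r)$. There is a smooth $a$ with $\omega(|x|)a\in L^1$ such that $T^*=\infty$ and $A\equiv0$, but $u(t)\notin L^1$ for every $t>0$.

The condition on $u(t_0)$ in part 2 holds for small data. It holds for all data when $n=2$, because $\|u(t)\|_2\to0$ [BM]. By the energy and Sobolev inequalities, it also holds for every global strong solution when $n=3,4$. The vector $A_\infty$ is the coefficient in the large-time expansion of [FM].

Let $\mathcal I(a)=\{t\in(0,T^*):u(t)\in L^1\}$. We call this set *discrete* if it has no accumulation point in $(0,T^*)$. Let $Y$ be any real Banach space that contains $C^\infty_{c,\sigma}$ and embeds continuously in $L^1\cap L^n_\sigma$. Its norm may impose arbitrarily fast decay.

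**Theorem C (the times of integrability).**

1. $A$ is real analytic on $(0,T^*)$, so $\mathcal I(a)$ is discrete unless $A\equiv0$. If $\ell a\in L^1$, then $\mathcal I(a)$ is either discrete or all of $(0,T^*)$.
2. Suppose the mean flow $\langle a\rangle(z)=\int a'(x',z)\,dx'$ is not zero almost everywhere. Then $\mathcal I(\lambda a)$ is discrete for all $\lambda$ outside a locally finite subset of $\mathbb R$.
3. $\mathcal I(a)$ is discrete for all $a$ in an open dense subset of $Y$. If $n\ge3$, then $\mathcal I(a)=\emptyset$ for all $a$ in a residual subset of $Y$.
4. Suppose $\ell a\in L^1$ for all $a\in Y$, and let $0<t_1<\dots<t_k$. Then $\{a\in Y:t_1,\dots,t_k\in\mathcal I(a)\}$ is an analytic submanifold of codimension $k(n-1)$. It contains some $a\in C^\infty_{c,\sigma}$ with $T^*=\infty$ and $\mathcal I(a)$ discrete. If $n=2$, the set $\{a:\mathcal I(a)\ne\emptyset\}$ has nonempty interior, so the restriction $n\geq3$ in part 3 is necessary.

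**Theorem D (the far field).** Suppose $a$ is bounded and $|x|^n|a(x)|\to0$ as $|x|\to\infty$. Then for every $t\in(0,T^*)$,
$$\lim_{x_n\to\infty}\ \sup_{x'}\ |x|^n\,|u(x,t)-D(x)A(t)|=0 .$$
If $A(t)\ne0$, then $|u(x,t)|\ge2\sigma_n^{-1}|A(t)|\,|x|^{-n}$ on an entire half-space $\{x_n\ge M(t)\}$.

**Comparison with [LWX, Theorem 1.2].**

* Theorem A covers large weak solutions with no moments.
* Theorem B replaces their weighted hypotheses by one optimal condition and covers the whole lifespan. It removes the $t^{-1}$ singularity, and it obtains the rate $t^{-1/2}$ from a first moment alone.
* Theorem C extends their small-time and large-time conclusions to the whole lifespan, up to a discrete set. It also shows that non-integrability is generic, with no size or sign condition.
* Theorem D replaces a short-time lower bound in a cone by an exact asymptotic formula, uniform in $x'$, at every time.

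**Credit for methods.** Extracting $L$ from the Green tensor is due to Han and [LWX]. The treatment of $\mathbb P\operatorname{div}$ follows ideas in [S, MMP]. Analyticity is proved by Angenent's parameter trick [An]. Whole-space precedents for Theorem D and for the return times in Theorem C(4) are [BV] and [B].

## 2. Kernel estimates

**Lemma 1.** Let $m\in C^\infty(\mathbb R^{n-1}\setminus0)$ be positively homogeneous of degree $k\ge0$. For $r,t\ge0$ with $r+t>0$,
$$\big|\mathcal F^{-1}[m(\xi)e^{-r|\xi|-t|\xi|^2}](x')\big|\le C(|x'|+r+\sqrt t)^{-(n-1)-k}.$$

*Proof.* By scaling, assume $r+\sqrt t=1$. Derivatives of order $i$ of the symbol are then bounded by $C_i|\xi|^{k-i}e^{-c|\xi|}$. After integration by parts, a smooth dyadic piece supported in $|\xi|\sim2^j$ contributes at most $C2^{j(n-1+k)}e^{-c2^j}(1+2^j|x'|)^{-n-k}$. Sum over $j\in\mathbb Z$. ∎

The tangential Fourier transform of $Lb$ is $2(i\xi/|\xi|,-1)(i\xi\cdot b)e^{-x_n|\xi|-t|\xi|^2}$. Hence
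$$|\partial_t^j\nabla^kL(x,t)|\le C(|x|+\sqrt t)^{-n-k-2j},\qquad |L(x,t)-D(x)|\le Ct|x|^{-n-2}. \tag{2.1}$$
For $0<\tau\le t$ it follows that
$$\|L(\cdot,\tau)-L(\cdot,t)\|_1\le C\log\frac t\tau,\qquad \|L(\cdot-\bar y,t)-L(\cdot,t)\|_1\le C\log\Big(1+\frac{|y'|}{\sqrt t}\Big). \tag{2.2}$$
The first bound follows from $\|\partial_tL\|_1\le C/t$. For the second, scale to $t=1$. If $|y'|\le1$, use $\nabla L\in L^1$. Otherwise estimate the two terms separately on $|x|\le2|y'|$, and use the mean value theorem on the complement.

Let $G_t$ be the heat kernel of $\mathbb R^n$. Solonnikov's formula states that $S(t)f=\int_\Omega\mathcal G(\cdot,y,t)f(y)\,dy$ for solenoidal $f$, where
$$\begin{gathered}\mathcal G(x,y,t)f=[G_t(x-y)-G_t(x-y^*)]f+M(x,y,t)f',\\ M(x,y,t)=-\int_0^{x_n}L(x'-y',x_n-w,t)\,g_t(w+y_n)\,dw .\end{gathered} \tag{2.3}$$
As in [LWX], this formula also defines $S(t)$ on $L^1_\sigma$.

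For $F\in C_c^\infty(\Omega)^{n\times n}$, put $(\operatorname{div}F)_j=\sum_l\partial_lF_{lj}$, $F_n'=(F_{nj})_{j<n}$, and $K(t)F=-S(t)\mathbb P\operatorname{div}F$. Define
$$\Gamma_t(x)=(|x|+\sqrt t)^{-n},\qquad \kappa_t(x)=\Gamma_t(x)\frac{\sqrt t}{|x_n|+\sqrt t}.$$
Integrating first in $x'$ shows that $\|\kappa_t\|_{L^1(\mathbb R^n)}$ is finite and independent of $t$.

**Proposition 2.** The operator $K(t)$ has a kernel $\mathcal K$, and
$$\mathcal G(x,y,t)f=-\Phi_t(y_n)L(x-\bar y,t)f'+R_0(x,y,t)f, \tag{2.4}$$
$$\mathcal K(x,y,t)F=g_t(y_n)L(x-\bar y,t)F_n'+R_1(x,y,t)F, \tag{2.5}$$
where
$$|R_0|+\sqrt t\,|\nabla_yR_0|+\sqrt t\,|R_1|\le C\kappa_t(x-y).$$

*Proof.* By scaling, take $t=1$ and omit it from the notation. Write $X=x'-y'$.

*Proof of (2.4).* The heat kernels in (2.3) satisfy the required bounds. Moreover,
$$M+\Phi(y_n)L(X,x_n)=\int_0^{x_n}[L(X,x_n)-L(X,x_n-w)]g(w+y_n)\,dw+\Phi(x_n+y_n)L(X,x_n).$$
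By (2.1), the bracket and its $X$-gradient are bounded by $C(1+w)^{n+2}(1+|X|+x_n)^{-n-1}$. Thus the right side and its $y$-gradient are bounded by
$$C(1+|X|+x_n)^{-n}(1+x_n)^{-1}e^{-y_n^2/8}\le C\kappa(x-y).$$

*Proof of (2.5).* Replacing $F$ by $F-F_{nn}I$ changes neither $KF$ nor $F_n'$. So assume $F_{nn}=0$. Put $J=\sum_{j<n}\partial_j(F_{jn}+F_{nj})$. Then $\mathbb P\operatorname{div}F=\operatorname{div}F+\nabla\pi$, where $\pi$ solves the Neumann problem $-\Delta\pi=\operatorname{div}\operatorname{div}F$. Explicitly,
$$\hat\pi(\xi,z)=\int_0^\infty\frac{e^{-|\xi||z-y_n|}+e^{-|\xi|(z+y_n)}}{2|\xi|}\Big(-\sum_{j,l<n}\xi_j\xi_l\hat F_{jl}+\partial_{y_n}\hat J\Big)dy_n .$$
After integration by parts, the kernel acting on $\hat J$ is
$$\tfrac12\big[-\operatorname{sgn}(z-y_n)e^{-|\xi||z-y_n|}+e^{-|\xi|(z+y_n)}\big].$$
Therefore $\nabla\pi=-Je_n+\mathcal TF$, where each component of $\widehat{\mathcal TF}(\xi,z)$ is a finite sum of terms
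$$\int_0^\infty\epsilon(z,y_n)\,m(\xi)e^{-|\xi||z\pm y_n|}\hat F_{lj}(\xi,y_n)\,dy_n .$$
Here $|\epsilon|\le1$, and $m$ is smooth away from $0$ and homogeneous of degree $2$.

In $-\int\mathcal G\,(\operatorname{div}F-Je_n)\,dy$, move the derivatives onto $\mathcal G$. By (2.4) and (2.1), its tangential derivatives are $O(\kappa(x-y))$. Its normal derivative gives the main term of (2.5), with error $O(\kappa(x-y))$.

It remains to bound the kernel of $\mathcal G\mathcal T$. Multiply the tangential symbols and apply Lemma 1. The heat part of $\mathcal G$ contributes at most
$$C\int_0^\infty g(x_n-z)(1+|X|+|z-y_n|)^{-n-1}dz\le C(1+|x-y|)^{-n-1}.$$
The part $M$ produces symbols of degree $3$. It contributes at most
$$C\int_0^\infty\!\!\int_0^{x_n}g(w+z)\,(1+|X|+x_n-w+|z-y_n|)^{-n-2}dw\,dz\le C(1+|x-y|)^{-n-2}.$$
In the last step we used $1+|x-y|\le(1+|X|+x_n-w+|z-y_n|)(1+w+z)$. Both contributions are $O(\kappa(x-y))$. ∎

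In particular,
$$|\mathcal G|+\sqrt t\,|\nabla_y\mathcal G|+\sqrt t\,|\mathcal K|\le C\Gamma_t(x-y). \tag{2.6}$$
Young's inequality gives, for $1\le r<p\le\infty$,
$$\|S(t)\|_{L^r_\sigma\to L^p}+\sqrt t\,\|K(t)\|_{L^r\to L^p}\le Ct^{-\frac n2(\frac1r-\frac1p)}. \tag{2.7}$$
By density, the extended operator $K(t)$ takes values in $L^p_\sigma$ when $p<\infty$. It satisfies $K(t+\tau)=S(\tau)K(t)$ and $(K(t)F,\varphi)=(F,\nabla S(t)\varphi)$.

From now on, $q=2n/(2n-1)$. Then
$$\||x|^\delta\Gamma_t\|_q=C_\delta t^{\delta/2-1/4}\qquad(0\le\delta<1/2). \tag{2.8}$$
Every finite-energy solution satisfies
$$u(t)=S(t)a+\int_0^tK(t-s)(u\otimes u)(s)\,ds, \tag{2.9}$$
with the integral converging in $L^q_\sigma$. Indeed, the difference of the two sides belongs to $L^2_\sigma+L^q_\sigma$ and annihilates $C^\infty_{c,\sigma}$ by (1.1). It is therefore the gradient of a function whose even reflection is harmonic on $\mathbb R^n$. Such a gradient in $L^2+L^q$ vanishes.

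## 3. Proof of Theorem A and remainder estimates

Proposition 2 and (2.9) give
$$\begin{aligned}u(x,t)={}&-\int_\Omega\Phi_t(y_n)L(x-\bar y,t)a'\,dy\\&+\int_0^t\!\!\int_\Omega g_{t-s}(y_n)L(x-\bar y,t-s)\,u_nu'\,dy\,ds+r(x,t),\end{aligned} \tag{3.1}$$
where, extending functions by zero,
$$|r(t)|\le C\kappa_t*|a|+C\int_0^t(t-s)^{-1/2}\kappa_{t-s}*|u(s)|^2\,ds. \tag{3.2}$$
Put $\Theta(x)=\int L(x-\bar y,t)\beta_t(y')\,dy'$. Use (2.2) to replace $L(\cdot,t-s)$ by $L(\cdot,t)$ in (3.1). This yields
$$\|u(t)-\Theta\|_1\le C\|a\|_1+C\int_0^t\frac{1+\log\frac t{t-s}}{\sqrt{t-s}}\|u(s)\|_2^2\,ds<\infty. \tag{3.3}$$

**Proof of A(1).** For fixed $t$ and $R\ge2$, consider
$$\frac1{\log R}\int_{\Omega\cap B_R}|L(x-\bar y,t)-L(x,t)|\,dx .$$
This is bounded uniformly in $y'$ and $R$, because $\int_{B_R}\Gamma_t(x-\bar y)\,dx\le\int_{B_R}\Gamma_t\le C_t\log R$. By (2.2), it tends to zero for each $y'$. Dominated convergence against $|\beta_t|\,dy'$ gives
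$$\int_{\Omega\cap B_R}|\Theta-L(\cdot,t)A(t)|=o(\log R).$$
By (2.1) and (1.2),
$$\int_{\Omega\cap B_R}|L(\cdot,t)A(t)|=c_n|A(t)|\log R+O(1).$$
Together with (3.3), this proves the claim. ∎

**Proof of A(2).** The kernel $L(\cdot,t)$ is integrable on $\{0<x_n<2\}$, and $L(\cdot,t)-D$ is integrable on $\{x_n>1\}$. Put $U(\cdot,z)=D(\cdot,z)*\beta_t$. By (3.3), $u(t)\in L^1$ if and only if $U$ is integrable on $\{z>1\}$, or equivalently on $\{z>2\}$.

Since $U_n(\cdot,z)=-2\operatorname{div}'(P_z*\beta_t)$, the stated condition is necessary. Conversely, $U$ is curl-free and tends to zero as $z\to\infty$. Hence
$$U'(\cdot,z)=-\int_z^\infty\nabla'U_n(\cdot,w)\,dw=-\int_z^\infty\nabla'P_{w/2}*U_n(\cdot,w/2)\,dw .$$
As $\|\nabla'P_{w/2}\|_1=C/w$, Fubini's theorem gives $\int_2^\infty\|U'(\cdot,z)\|_1dz\le C\int_1^\infty\|U_n(\cdot,z)\|_1dz$. ∎

Applying (2.5) and both parts of (2.2) to the Duhamel term alone gives
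$$\begin{aligned}&\|u(t)-S(t)a-L(\cdot,t)Q(t)\|_1\\&\quad\le C\int_0^t\!\!\int_\Omega\frac{1+\log\frac t{t-s}+\log(1+|y|/\sqrt t)}{\sqrt{t-s}}\,|u(y,s)|^2\,dy\,ds .\end{aligned} \tag{3.4}$$
The next result treats the linear term.

**Proposition 3.** Let $a\in L^1_\sigma$. Theorem A holds for $S(t)a$ with the quadratic terms deleted. The remainder $\mathscr R_0(t)=S(t)a-L(\cdot,t)A_0(t)$ satisfies
$$\|\mathscr R_0(t)\|_1\le C\int\big[1+\Phi_t(y_n)\log(1+|y'|/\sqrt t)\big]|a|\,dy, \tag{3.5}$$
$$\|\mathscr R_0(t)\|_1\le C\int\log(1+|y|/\sqrt t)\,|a|\,dy, \tag{3.6}$$
$$\|\mathscr R_0(t)\|_1\le Ct^{-1/2}\int\big[y_n|a|+|y'|\,\ell(y'/\sqrt t)\,|a_n|\big]dy. \tag{3.7}$$
Moreover, $A_0$ is analytic on $(0,\infty)$, and $A_0\equiv0$ if and only if $\langle a\rangle=0$ almost everywhere.

Estimate (3.7) implies the first estimate of [LWX, Theorem 1.1], and weakens its weight $|y'|^2$ to $|y'|\ell(y')$.

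*Proof.* The proof of Theorem A applies unchanged. For the estimates, scale to $t=1$. We have $\mathscr R_0=\int Z(\cdot,y)a(y)\,dy$, where
$$Z(x,y)f=R_0(x,y)f+\Phi(y_n)[L(x)-L(x-\bar y)]f' .$$
Proposition 2 and (2.2) give (3.5). They also give
$$\|Z(\cdot,y)-Z(\cdot,0)\|_1\le C\min(1,|y|)+C\log(1+|y'|)\le C\log(1+|y|).$$
Since $\int a=0$, (3.6) follows.

For (3.7), assume the right side is finite. We use the cancellation argument of [LWX]. Write $Lb=(b\cdot\nabla')\Lambda$, where $\hat\Lambda=2(i\xi/|\xi|,-1)e^{-x_n|\xi|-|\xi|^2}$. For fixed $x$, the function
$$\chi(y)=\int_0^{x_n}\Lambda(x'-y',x_n-w)g(w+y_n)\,dw$$
has bounded gradient and satisfies $(b\cdot\nabla_{y'})\chi=M(x,y)b$. Apply (1.3) to $\chi(y)-\chi(0,y_n)$ to get
$$\int M(x,y)a'\,dy=-\int_0^1\!\!\int(\partial_{y_n}M)(x,(\theta y',y_n))\,y'a_n\,dy\,d\theta .$$
Now $\partial_{y_n}M(x,y)=g(y_n)L(x-\bar y)+O(\kappa(x-y))$. By (2.2) and (1.4), the right side differs from $LA_0$ by at most $C\int|y'|\ell(y')|a_n|$ in $L^1$. The heat part of (2.3) has $L^1$ norm at most $C\int y_n|a|$. This proves (3.7).

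Finally, $\mu(z)=\int_0^z\langle a\rangle$ is bounded and continuous, and Fubini's theorem gives
$$\sqrt{4\pi t}\,A_0(t)=-\int_0^\infty e^{-z^2/4t}\mu(z)\,dz .$$
This is a Laplace transform in the variable $z^2$. Analyticity and injectivity of that transform give the last assertion. ∎

## 4. Proofs of Theorems B and D

Let $u$ be a strong solution, and put $h(t)=\|u(t)\|_{2n}$. Constants may now depend on $u$. Define
$$Vf(t)=\int_0^t(t-s)^{-3/4}h(s)f(s)\,ds .$$

**Lemma 4.** Fix $T<T^*$.

1. For $0\le\alpha\le\frac12$, the operator norm of $V$ with respect to $\sup_{0<t\le T}t^\alpha e^{-\nu t}|f(t)|$ tends to zero as $\nu\to\infty$.
2. Suppose $t^{1/2}f$ is bounded and $0\le f\le M_0t^{-1/4}+C_1Vf$ on $(0,T]$. Then $f\le CM_0t^{-1/4}$, with $C$ depending only on $C_1,T,h$.

*Proof.* For each $\varepsilon>0$ we have $h(s)\le\varepsilon s^{-1/4}+C_\varepsilon$ on $(0,T]$. For the second term, use $e^{-\nu(t-s)}\le(\nu(t-s))^{-1/8}$. The resulting beta integrals bound the operator norm by $C\varepsilon+CC_\varepsilon(T/\nu)^{1/8}$. This proves part 1.

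For part 2, iterate the inequality. Part 1 with $\alpha=\frac12$ shows that $(C_1V)^kf\to0$. Hence $f\le M_0\sum_{k\ge0}(C_1V)^k(t^{-1/4})$. Now apply part 1 with $\alpha=\frac14$. ∎

**Lemma 5.** Let $W$ be $\ell$, $\ell^{1/2}$, or $(1+|x|)^\delta$ with $0\le\delta\le\frac14$. Let $p\in\{q,2\}$ and $\frac1r=\frac1p+\frac1{2n}$. If $Wa\in L^r$, then $\|Wu(t)\|_p\le C_Tt^{-1/4}$ on $(0,T]$ for every $T<T^*$.

*Proof.* The truncation $W_N=\min(W,N)$ satisfies $W_N(x)\le W(x-y)W_N(y)$. By (2.8), $\|W\Gamma_t\|_q\le C_Tt^{-1/4}$. For $f(t)=\|W_Nu(t)\|_p$, formulas (2.6) and (2.9) and the Young and Hölder inequalities give
$$f\le C_Tt^{-1/4}\|Wa\|_r+C_TVf,$$
uniformly in $N$. The function $t^{1/2}f$ is bounded for each $N$. For $p=2$ this is clear, and for $p=q$ it follows from (2.7), (2.9) and $u\in L^\infty(0,T;L^2)$. Apply Lemma 4 and let $N\to\infty$. ∎

**Proof of B(1).** Lemma 5 with $p=q$ and $r=1$ gives
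$$\int\ell|u(s)|^2\le h(s)\|\ell u(s)\|_q\le Cs^{-1/2}.$$
Also $\|u(s)\|_2$ is bounded, and $\log(1+|y|/\sqrt t)\le\ell(y)+\log(1+t^{-1/2})$. So the right side of (3.4) is bounded on $(0,T]$.

By (3.5), it remains to bound $\log(1+t^{-1/2})\int\Phi_t(y_n)|a|$ for $t\le1$. Split the integral at $|y'|=\rho:=t^{-1/(4(n-1))}$. By Cauchy–Schwarz, the inner part is at most $C(\rho^{n-1}\sqrt t)^{1/2}\|a\|_2=Ct^{1/8}\|a\|_2$. The outer part is at most $\|\ell a\|_1/\ell(\rho)$. Both stay bounded after multiplication by $\log(1+t^{-1/2})$.

Thus $A(t)=0$ implies $u(t)\in L^1$. The converse is Theorem A(1). ∎

**Proof of B(2).** Put $\delta=\min(\gamma,\frac14)$ and $t_1=2t_0+1$. By (F2), $T^*=\infty$ and $h(s)\le C_n\varepsilon_ns^{-1/4}$ for $s\ge t_1$. Here and below, $C_n$ denotes a constant depending only on $n$.

We use the following absorption argument. Suppose $f\ge0$ is locally bounded on $(0,\infty)$, $hf\in L^1(0,t_1)$, and
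$$f(t)\le Ct^{-\alpha}+C_nVf(t)\qquad(t\ge2t_1),$$
where $0\le\alpha\le\frac12$. The part of $Vf$ with $s<t_1$ is $O(t^{-3/4})$. The rest is at most $C_n\varepsilon_nt^{-\alpha}\sup_{t_1\le s\le t}s^\alpha f(s)$. For small $\varepsilon_n$, it follows that $f=O(t^{-\alpha})$ at infinity.

*Step 1.* By (2.6),
$$\|\mathcal G(\cdot,y,t)-\mathcal G(\cdot,0,t)\|_q\le Ct^{-1/4}\min(1,|y|/\sqrt t).$$
Since $\int a=0$, we get $\|S(t)a\|_q\le Ct^{-1/4-\delta/2}$. Absorption in (2.9) gives
$$\|u(t)\|_q\le Ct^{-1/4-\delta/2}\qquad(t\ge1).$$
In particular, $\|u(s)\|_2^2\le h(s)\|u(s)\|_q\le Cs^{-1/2}$ for all $s>0$.

*Step 2.* For $t\ge2t_1$, split (2.9) at $t/2$ and use (2.7):
$$\begin{aligned}h(t)&\le Ct^{\frac14-\frac n2}+Ct^{-\frac14-\frac n2}\int_0^{t/2}\|u\|_2^2\,ds+C_n\int_{t/2}^t(t-s)^{-3/4}h^2\,ds\\&\le Ct^{-3/4}+C_n\varepsilon_n\sup_{[t/2,t]}h .\end{aligned}$$
Multiplying by $t^{3/4}$ and absorbing gives $h(t)\le Ct^{-3/4}$ for $t\geq1$.

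*Step 3.* Let $W=(1+|x|)^\delta$ and $f=\|Wu\|_q$. Lemma 5 controls $f$ on bounded intervals. Since $W(x)\le W(y)+|x-y|^\delta$, (2.8) gives, for $t\ge1$,
$$f(t)\le Ct^{\frac\delta2-\frac14}+C\int_0^t(t-s)^{\frac\delta2-\frac34}\|u\|_2^2\,ds+C_nVf(t)\le Ct^{\frac\delta2-\frac14}+C_nVf(t).$$
Hence $f(t)\le Ct^{\delta/2-1/4}$ for $t\ge1$.

*Step 4.* Hölder's inequality and the bounds near $s=0$ now give, for all $s>0$,
$$\|u(s)\|_2^2\le C(1+s)^{-1-\delta/2},\qquad\int|y|^\delta|u(s)|^2\le Cs^{\delta/2-1}. \tag{4.1}$$
Since $\log(1+\rho)\le C\rho^\delta$, the right side of (3.4) is at most $Ct^{-1/2}$ for $t\ge1$. By (3.6), $\|\mathscr R_0(t)\|_1\le Ct^{-\gamma/2}$. Part 1 covers $t\le1$.

Finally, let $\gamma=1$. Because $\int a=0$, we have $A_0(t)=\int(\int_0^{y_n}g_t)\,a'\,dy$. Dominated convergence gives $\sqrt{4\pi t}\,A_0(t)\to\int y_na'$. In $\sqrt{4\pi t}\,Q(t)$, the part $s>t/2$ is $O(t^{-\delta/2})$ by (4.1). The part $s<t/2$ converges to $\int_0^\infty\!\int u_nu'$ by dominated convergence. ∎

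We next introduce a family of test fields. Fix $\eta\in C_c^\infty(\mathbb R^{n-1})$ with $\int\eta=1$, and put $\eta_R=R^{1-n}\eta(\cdot/R)$. For $\psi\in C_c^\infty(0,\infty)$ and $j<n$, define
$$\phi_R^{j,\psi}=-\eta_R(x')\psi'(x_n)e_j+\partial_j\eta_R(x')\psi(x_n)e_n\in C^\infty_{c,\sigma}.$$
Writing $A_0(a,t)$ to display the datum, direct computation gives
$$A_0(\phi_R^{j,\psi},t)=e_j\int_0^\infty g_t\psi,\qquad\lim_{R\to\infty}\|\phi_R^{j,\psi}\|_{L^2\cap L^n}=0. \tag{4.2}$$

**Proof of B(3).** Let $\phi=\phi_1^{1,\psi}$ with $0\le\psi\not\equiv0$. Then $A_0(\phi,t)\ne0$ for every $t>0$. Choose $R_k\ge3$ so that $\operatorname{supp}\phi\subset B_{R_1}$, $R_{k+1}\ge4R_k$, and
$$\frac{k}{\log R_k}\Big(\omega(2R_k)+\sqrt{\log R_k}\Big)\le2^{-k}.$$
With $O=\operatorname{diag}(-1,\dots,-1,1)$, set
$$a^+(x)=\varepsilon\sum_k\frac k{\log R_k}\phi(x-R_ke_1),\qquad a(x)=a^+(x)+Oa^+(Ox).$$
Then $a$ is smooth and solenoidal, $\omega(|x|)a\in L^1$, and $\ell^{1/2}a\in L^r$ for every $r\geq1$. For small $\varepsilon$, $T^*=\infty$.

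By uniqueness, $u'$ is odd and $u_n$ is even in $x'$. Hence $A_0=Q=0$. Lemma 5 with $p=2$ gives $\int\ell|u(s)|^2\le C_Ts^{-1/2}$. So (3.4) shows that $u(t)-S(t)a\in L^1$ for every $t>0$.

It remains to show that $S(t)a\notin L^1$. Let $H_k=\Omega\cap B(R_ke_1,R_k/4)$. All the other centres $\pm R_je_1$ are at distance at least $R_k/2$ from $H_k$. Since $|S(t)\phi(x)|\le C_t(1+|x|)^{-n}$, their total contribution in $L^1(H_k)$ is bounded independently of $k$. The Stokes version of Theorem A(1), applied to $\phi$, therefore gives
$$\int_{H_k}|S(t)a|\ge\varepsilon k\big(c_n|A_0(\phi,t)|+o(1)\big)-C_t\longrightarrow\infty .\qquad∎$$

**Proof of Theorem D.** Fix $t<T^*$. We first bound $u(s)$ pointwise for $0<s\le t$.

Applying (2.7) twice in (2.9) gives first $\|u(s)\|_{4n}\le Cs^{-3/8}$ and then $\|u(s)\|_\infty\le Cs^{-1/2}$. Let $W=(1+|x|)^{n-3/4}$ and $W_N=\min(W,N)$. By hypothesis, $Wa\in L^{2n}$. Considering separately $|x-y|\le1+|y|$ and its complement, we find
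$$W_N(x)\Gamma_s(x-y)\le2^n\big(W_N(y)\Gamma_s(x-y)+1\big).$$
Thus $f_N(s)=\|W_Nu(s)\|_\infty$ satisfies
$$f_N(s)\le Cs^{-1/4}\|Wa\|_{2n}+C\|a\|_1+C\sqrt s\,\sup_{[0,t]}\|u\|_2^2+CVf_N(s).$$
Apply Lemma 4 and let $N\to\infty$. Since $2n-\frac32\ge n+\frac12$, we obtain
$$|u(y,s)|^2\le Cs^{-1/2}(1+|y|)^{-n-1/2}.$$

Put $f=|a|+(1+|y|)^{-n-1/2}$. Then $f\in L^1$ and $|y|^nf(y)\to0$. By (3.1), (3.2) and $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$,
$$|u(x,t)-D(x)A(t)|\le C\sup_{0<\tau\le t}\int_\Omega\Big[\kappa_\tau(x-y)+e^{-y_n^2/4t}|L(x-\bar y,\tau)-D(x)|\Big]f(y)\,dy .$$
For $|y|\le|x|/2$, (2.1) shows that $|x|^n$ times the bracket is at most
$$C\Big(\frac{\sqrt t}{|x_n-y_n|+\sqrt t}+\min\Big(1,\frac{|y|}{x_n}\Big)+\frac t{x_n^2}\Big).$$
This bound does not involve $x'$ or $\tau$. Its integral against $f$ tends to zero as $x_n\to\infty$.

For $|y|>|x|/2$, use $\int|L(x-\bar y,\tau)|\,dy'\le C/x_n$. After multiplication by $|x|^n$, this region contributes at most
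$$C\Big(1+\frac{\sqrt t}{x_n}\Big)|x|^n\sup_{|y|>|x|/2}f+C\int_{|y|>|x|/2}f,$$
which also tends to zero. The lower bound follows from (1.2). ∎

## 5. Proof of Theorem C

Write $u_a$, $A(a,t)$ and $Q(a,t)$ to display the datum. Put $H=L^2_\sigma\cap L^n_\sigma$. The key point is that $Q$ is analytic in the topology of $H$, while the fields (4.2) change $A_0$ by a fixed amount and are arbitrarily small in $H$.

**Lemma 6.** The set $\{(a,t)\in H\times(0,\infty):t<T^*(a)\}$ is open, and $Q$ is real analytic on it. Moreover $D_aQ(0,t)=0$. The map $A$ is real analytic on the corresponding open subset of $(L^1\cap L^n_\sigma)\times(0,\infty)$.

*Proof.* Fix $a_0\in H$ and $T<T^*(a_0)$, and complexify the spaces. For complex $\lambda$ near $1$, define
$$(S_\lambda a)(t)=S(\lambda t)a,\qquad B_\lambda(v,w)(t)=\lambda\int_0^tK(\lambda(t-s))(v\otimes w)(s)\,ds,$$
where $K(\lambda\tau):=S((\lambda-\frac12)\tau)K(\tau/2)$. By (F1) and (2.7), for $p\in\{2,n,2n\}$,
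$$\|B_\lambda(v,w)(t)\|_p+\|B_\lambda(w,v)(t)\|_p\le C\int_0^t(t-s)^{-3/4}\|v\|_{2n}\|w\|_p\,ds. \tag{5.1}$$
Thus $S_\lambda:H\to X_T$ and $B_\lambda:X_T\times X_T\to X_T$ are uniformly bounded. Time continuity of $B_\lambda(v,w)$, including at $0$, follows by substituting $s=t\theta$ and using dominated convergence. For fixed $t$ and fixed arguments, both maps are holomorphic in $\lambda$. Cauchy's estimates and the uniform bounds make them holomorphic in operator norm.

Consider the equation
$$v-S_\lambda a-B_\lambda(v,v)=0$$
near $(\lambda,a,v)=(1,a_0,u_{a_0})$. Its $v$-derivative there is $I-B_1(u_{a_0},\cdot)-B_1(\cdot,u_{a_0})$. Insert the factor $e^{-\nu t}$ in the norm of $X_T$, which gives an equivalent norm. By (5.1) and Lemma 4(1), for large $\nu$ the derivative is invertible by a Neumann series.

The implicit function theorem gives a holomorphic solution $v(\lambda,a)$, which is real for real arguments. For such arguments, $s\mapsto v(\lambda,a)(s/\lambda)$ solves (2.9) in $X_{\lambda T}$. By (F2), $T^*(a)>\lambda T$ and $v(\lambda,a)(s)=u_a(\lambda s)$. This proves openness. It also gives
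$$Q(a,\lambda T)=\lambda\int_0^T\!\!\int_\Omega g_{\lambda(T-s)}(y_n)\,(v_nv')(y,s)\,dy\,ds .$$
The right side is holomorphic in $(\lambda,a)$, since $|g_{\lambda\tau}|\le C\tau^{-1/2}$ for $\lambda$ near $1$. It is quadratic in $v$, and $v(\lambda,0)=0$, so $D_aQ(0,t)=0$.

Finally, $\Phi_{\lambda T}(z)$ is holomorphic in $\lambda$ and bounded uniformly in $z\geq0$. Hence $A_0$ is analytic on $L^1_\sigma\times(0,\infty)$. ∎

**Lemma 7.** Let $a\in Y$ and $0<t_1<\dots<t_k<T^*(a)$. The derivative at $a$ of
$$a\longmapsto\big(A(a,t_1),\dots,A(a,t_k)\big)$$
maps $C^\infty_{c,\sigma}$ onto $\mathbb R^{k(n-1)}$.

*Proof.* By Lemma 6, $D_aQ(a,t_i)$ is bounded on $H$. So (4.2) gives
$$D_aA(a,t_i)\phi_R^{j,\psi}\longrightarrow e_j\int_0^\infty g_{t_i}\psi\qquad(R\to\infty). \tag{5.2}$$
The functions $g_{t_i}$ are linearly independent on $(0,\infty)$. As $j$ and $\psi$ vary, the limits therefore span $\mathbb R^{k(n-1)}$. The image of $C^\infty_{c,\sigma}$ is a subspace of a finite-dimensional space, so it is closed and contains these limits. ∎

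**Proof of C(1).** Combine Lemma 6 with Theorems A(1) and B(1). ∎

**Proof of C(2).** Fix $N$. By Lemma 6 and compactness, $T_N=\inf_{|\lambda|\le N+1}T^*(\lambda a)$ is positive. By Proposition 3, there is $t\in(0,T_N)$ with $A_0(a,t)\ne0$.

The function $\lambda\mapsto A(\lambda a,t)$ is analytic on $(-N-1,N+1)$, and its derivative at $0$ is $A_0(a,t)\neq0$. It therefore has only finitely many zeros in $[-N,N]$. For every other $\lambda$ in that interval, part 1 shows that $\mathcal I(\lambda a)$ is discrete. ∎

**Proof of C(3).** The set $\{a\in Y:A(a,\cdot)\not\equiv0\}$ is open by Lemma 6 and dense by Lemma 7. This proves the first assertion.

Now let $n\ge3$. For a compact interval $I\subset(0,\infty)$ with rational endpoints, put
$$\mathcal O_I=\{a\in Y:T^*(a)>\max I\},\qquad Z_I=\{a\in\mathcal O_I:A(a,t)=0\text{ for some }t\in I\}.$$
The set $\mathcal O_I$ is open, and $Z_I$ is relatively closed in it. We show that $Z_I$ has empty interior.

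Fix $a\in\mathcal O_I$ and $0\le\psi\not\equiv0$. For small $c\in\mathbb R^{n-1}$, put
$$f(c,t)=A\Big(a+\sum_{j<n}c_j\phi_R^{j,\psi},\,t\Big).$$
The convergence (5.2) is uniform for $t\in I$, and $\min_{t\in I}\int g_t\psi>0$. So for a fixed large $R$, the matrix $D_cf$ is invertible on a neighbourhood of $\{0\}\times I$.

By the implicit function theorem, the zeros of $f$ in that neighbourhood lie on countably many $C^1$ graphs $c=c(t)$. Since $n-1\ge2$, their projections to $\mathbb R^{n-1}$ have measure zero. Hence there are arbitrarily small $c$ with $f(c,t)\ne0$ for all $t\in I$.

Thus each $Z_I$ is nowhere dense in $Y$. For $a$ outside their countable union, $A(a,t)\ne0$ for all $t\in(0,T^*(a))$. Theorem A(1) then gives $\mathcal I(a)=\emptyset$. ∎

**Proof of C(4).** By B(1), the set in question is the zero set, within $\{T^*>t_k\}$, of the analytic submersion in Lemma 7. It is therefore an analytic submanifold of codimension $k(n-1)$.

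Add a time $t_{k+1}>t_k$ and apply Lemma 7 at $a=0$. Choose a finite-dimensional subspace of $C^\infty_{c,\sigma}$ on which the derivative is bijective. By the inverse function theorem, every sufficiently small value of $(A(a,t_i))_{i\le k+1}$ is attained by a small $a$ in this subspace. Such an $a$ has $T^*=\infty$.

Choose the first $k$ values to be zero and the last to be nonzero. Then $t_1,\dots,t_k\in\mathcal I(a)$, and $\mathcal I(a)$ is discrete by part 1.

If $n=2$, then $A$ is scalar, and the same construction gives a datum with $A(a,1)>0>A(a,2)$. These inequalities persist on a neighbourhood in $Y$. For every datum in that neighbourhood, $A$ vanishes at some time in $(1,2)$, and the flow is integrable at that time by B(1). ∎

**What remains open.** For a general weak solution, the exact criterion is A(2). By (3.4) and (3.6), it reduces to $A(t)=0$ when $\ell a\in L^1$ and $\ell^{1/2}u\in L^\infty(0,t;L^2)$. I have not proved that every weak solution propagates this weight. I also do not know whether nonzero exceptional amplitudes in C(2) actually occur.

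## References

Bibliographic details other than [LWX] are given from memory.

* [An] S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh A 115 (1990).
* [B] L. Brandolese, *Concentration-diffusion effects in viscous incompressible flows*, Indiana Univ. Math. J. 58 (2009).
* [BM] W. Borchers, T. Miyakawa, *$L^2$ decay for the Navier–Stokes flow in halfspaces*, Math. Ann. 282 (1988).
* [BV] L. Brandolese, F. Vigneron, *New asymptotic profiles of nonstationary solutions of the Navier–Stokes system*, J. Math. Pures Appl. 88 (2007).
* [DHP] W. Desch, M. Hieber, J. Prüss, *$L^p$-theory of the Stokes equation in a half space*, J. Evol. Equ. 1 (2001).
* [FM] Y. Fujigaki, T. Miyakawa, *Asymptotic profiles of nonstationary incompressible Navier–Stokes flows in the half-space*, Methods Appl. Anal. 8 (2001).
* [K1] H. Kozono, *Global $L^n$-solution and its decay property for the Navier–Stokes equations in half-space $\mathbb R^n_+$*, J. Differential Equations 79 (1989).
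* [K2] H. Kozono, *$L^1$-solutions of the Navier–Stokes equations in exterior domains*, Math. Ann. 312 (1998).
* [LWX] R. Li, H. Wang, C. Xie, *$L^1$ behavior of the Stokes system and the Navier–Stokes system in the half space*, arXiv, September 2026.
* [MMP] Y. Maekawa, H. Miura, C. Prange, *Estimates for the Navier–Stokes equations in the half-space for nonlocalized data*, Anal. PDE 13 (2020).
* [S] V. A. Solonnikov, *On nonstationary Stokes problem and Navier–Stokes problem in a half-space with initial data nondecreasing at infinity*, J. Math. Sci. 114 (2003).
* [U] S. Ukai, *A solution formula for the Stokes equation in $\mathbb R^n_+$*, Comm. Pure Appl. Math. 40 (1987).
* [W] F. Weissler, *The Navier–Stokes initial value problem in $L^p$*, Arch. Rational Mech. Anal. 74 (1980).
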